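\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the distance graphs of edge rotations, jumps and swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the eighties, graphs of equal order and size have been compared by
counting the local changes needed to make one isomorphic to the other. A basic
such change is the \emph{edge rotation}, which moves one end of one edge. A
family of graphs then has a \emph{rotation distance graph}, in which two
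members are adjacent if one rotation suffices. In 1990 Chartrand, Goddard,
Henning, Lesniak, Swart and Wall conjectured that every graph arises in this
way. Earlier work confirmed this only for special classes. In this paper we
prove the conjecture and its analogue for edge jumps. More generally, every
finite metric space with integer distances can be realized exactly by
rotations, by jumps, by slides or by swaps. Every graph on $n$ vertices is the
rotation distance graph of graphs of order $O(n^2)$, and we show that almost
every such graph requires order $\Omega(n^2/\log^2 n)$.\\
{\bf AMS classification (2020)}: Primary -- 05C12, Secondary -- 05C25, 05C60
\end{abstract}

\section{Introduction}\label{sec:intro}

The study of distances between isomorphism classes of graphs was motivated
partly by chemistry, where one wants to measure how similar two molecules are.
The usual recipe is to fix an elementary operation and to count the steps
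needed to turn the first graph into a copy of the second. Chartrand, Saba and
Zou (in 1985, \cite{CSZ}) used the \emph{rotation}, which replaces an edge $uv$
by a non-edge $uw$. Johnson \cite{Jo} considered the more restrictive operation
now called a \emph{slide}, where $vw$ must be an edge as well. In a \emph{jump}
(see \cite{CGHJ}) the new edge has no vertex in common with the old one. Graphs
with the same degree sequence can also be compared by the much older
\emph{swap} (see \cite{Hav}), which exchanges the ends of two edges.

It is natural to ask which patterns of distances can occur. The
\emph{distance graph} of a family of graphs has the members of the family as
its vertices, and two of them are adjacent if their distance is one. Chartrand,
Goddard, Henning, Lesniak, Swart and Wall \cite{CGH} showed in 1990 that every
graph is a slide distance graph, and conjectured that \emph{every graph is a
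rotation distance graph}.

The conjecture was then verified class by class. By the work of these authors,
of Faudree, Schelp, Lesniak, Gy\'arf\'as and Lehel \cite{FSL} and of Jarrett
\cite{Ja}, it holds for complete graphs, trees, cycles, wheels and complete
bipartite graphs, among others. Chartrand, Gavlas, Hevia and Johnson
\cite{CGHJ} took up the same question for jumps. They showed that complete
graphs, trees and cycles are jump distance graphs, and that the class is closed
under Cartesian products. To our knowledge both general questions have remained
open.

There is a good reason why slides are easier. A slide needs a supporting edge,
so we can build a given graph $H$ into every member of the family and let a
pendant edge slide along it. A rotation, however, can take a pendant edge
anywhere. In fact, if the vertices are labeled, then already $K_{2,5}$ is not a
rotation distance graph (Remark \ref{rem:labeled}). The structure of $H$
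therefore has to be encoded in the isomorphisms.

For this we use the parity construction of Cai, F\"urer and Immerman
\cite{CFI}. It produces a graph whose symmetries correspond to the even
subgraphs of $H$, and it was applied to approximate isomorphism by O'Donnell,
Wright, Wu and Zhou \cite{OWWZ}. We break these symmetries by one small movable
part for each edge of $H$. (Obtaining unexpected isomorphisms from a slightly
damaged symmetric graph is a familiar idea from the study of pseudo-similar
vertices, see \cite{GK}.) For a connected graph $H$ and for any one of the
operations above, we obtain a graph $G_J$ for each $J\subseteq E(H)$ such that
\begin{equation}\label{eq:main}
\dist(G_J,G_{J'})=\min\bigl\{\,|J\sd J'\sd Z| \;:\;
Z\subseteq E(H)\text{ has all degrees even}\,\bigr\}.
\end{equation}
Here $\sd$ is the symmetric difference. If $J$ and $J'$ are paths from a fixed
root to $u$ and to $v$, then the right side is the distance of $u$ and $v$ in
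$H$. This proves the conjecture, answers the question for jumps, and realizes
every finite integer metric.

The construction needs graphs of order about $n^2$ when $H$ is a dense graph on
$n$ vertices, while for slides order $O(n)$ is enough. We show that this
difference is real: up to a factor $O(\log^2 n)$, our order is best possible
for almost every $H$. The proof uses the random subproducts of Babai,
Cooperman, Finkelstein, Luks and Seress \cite{BCFLS} and Babai's bound on
subgroup chains \cite{Ba}.

\medskip\noindent
Section \ref{sec:def} puts the four operations into a common form. Section
\ref{sec:mirror} contains the construction and the proof of (\ref{eq:main}).
The short Section \ref{sec:rot} shows that the rotation and the jump distance
graph of a family can even be prescribed independently. Section
\ref{sec:order} gives the lower bound on the order.

\section{Definitions and notation}\label{sec:def}

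All graphs are finite and simple, unless they are called multigraphs.
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

\begin{definition}
A \emph{mirror operation} $\cO=(W,\varphi,R,K)$ consists of a finite set $W$,
an involution $\varphi$ of $W$, and two sets $R\neq\emptyset$ and $K$ of
unordered pairs from $W$. We require that $\varphi(K)=K$ and that $R$,
$\varphi(R)$ and $K$ are pairwise disjoint. We write $h=|R|$.

To perform an \emph{$\cO$-step} in a graph $G$, choose an injection
$\iota\colon W\to V(G)$ such that $\iota(R\cup K)$ consists of edges and
$\iota(\varphi(R))$ consists of non-edges, and replace $\iota(R)$ by
$\iota(\varphi(R))$.
\end{definition}

The injection $\iota\varphi$ undoes the step. The classical operations are the
following special cases.
\[
\begin{array}{l|llll}
 & W & \varphi & R & K\\ \hline
\text{rotation} & [3] & (2\;3) & \{12\} & \emptyset\\
\text{slide} & [3] & (2\;3) & \{12\} & \{23\}\\
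\text{jump} & [4] & (1\;3)(2\;4) & \{12\} & \emptyset\\
\text{swap} & [4] & (1\;2) & \{13,24\} & \emptyset
\end{array}
\]

\begin{definition}
Let $\dist_\cO(G,G')$ be the least number of $\cO$-steps which turn $G$ into a
graph isomorphic to $G'$ (and $\infty$ if this is impossible). An
\emph{$\cO$-realization} of a graph $H$ is a family $(G_v)_{v\in V(H)}$ of
pairwise non-isomorphic graphs of the same order and size, such that
$\dist_\cO(G_u,G_v)=1$ if and only if $uv\in E(H)$. The common order of these
graphs is the \emph{order} of the realization. If such a family exists, then
$H$ is an \emph{$\cO$-distance graph}.
\end{definition}

For a bijection $f\colon V(G)\to V(G')$ put
\[
\Delta_f(G,G')=f(E(G))\sd E(G').
\]
A step changes exactly $2h$ pairs. Hence
\begin{equation}\label{eq:hamming}
\dist_\cO(G,G')=k \quad\Longrightarrow\quad
|\Delta_f(G,G')|\le 2hk \ \text{ for some } f.
\end{equation}

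For a set $J$ of edges in a loopless multigraph, let $T(J)$ be the set of
vertices of odd degree in $J$. Then $T(J\sd J')=T(J)\sd T(J')$. We call $J$
\emph{even} if $T(J)=\emptyset$. For a vertex set $T$, let $\tau(T)$ be the
least size of an edge set $I$ with $T(I)=T$. An edge set with $T(I)=\{u,v\}$
contains a path from $u$ to $v$, so $\tau(\{u,v\})$ is the distance of $u$ and
$v$.

\section{General mirror operations}\label{sec:mirror}

In this section we prove (\ref{eq:main}). We first describe graphs in which
every bijection that is nearly an isomorphism has to respect a prescribed
structure exactly.

\begin{definition}
A \emph{frame} consists of a set $B$, a partition of $B$ into \emph{cells}
$X_1,\dots,X_r$ of size one or two, where $r\ge2$, and a weight function
$\mu\colon 2^B\to\{0,1,2,3\}$ such that
\begin{enumerate}[(i)]
\item the only set of weight $3$ is $X_1$;
\item the sets of weight $2$ are exactly the unions $X_i\cup X_{i+1}$ for
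$1\le i<r$;
\item every set of weight $1$ has two or three elements.
\end{enumerate}
An \emph{automorphism} of the frame is a permutation of $B$ preserving $\mu$.
\end{definition}

An automorphism maps every cell onto itself. For $X_1$ this follows from (i).
If it holds for $X_1,\dots,X_i$, then it holds for $X_{i+1}$, because
$X_i\cup X_{i+1}$ is the only set of weight $2$ which contains $X_i$ and avoids
the earlier cells.

Fix an integer $t\ge4$. For a set $L$ of pairs from $B$ we define a graph
$G(L)$ as follows. Start with the graph $(B,L)$. For each $F\subseteq B$ add
$t\mu(F)$ new vertices, called \emph{guards}, each with neighborhood exactly
$F$. The vertex set of $G(L)$ does not depend on $L$. By (ii) this graph is
connected.

\begin{lemma}\label{lem:frame}
Let $L$ and $L'$ be sets of pairs from $B$.
\begin{enumerate}[\rm (i)]
\item If $\pi$ is an automorphism of the frame, then $G(L)\cong G(\pi(L))$.
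\item If $|\Delta_f(G(L),G(L'))|<t$, then $f(B)=B$ and the restriction $\pi$
of $f$ to $B$ is an automorphism of the frame. In particular
$\Delta_f(G(L),G(L'))\supseteq \pi(L)\sd L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Extend $\pi$ by mapping the guards of each set $F$ bijectively to the
guards of $\pi(F)$.

(ii) Write $\Delta=\Delta_f(G(L),G(L'))$. In both graphs the vertices of $B$
have degree at least $2t$, and the guards have degree at most $4$. If $f$ took
a vertex of $B$ to a guard, then $\Delta$ would contain at least $2t-4\ge t$
pairs at that guard. So $f(B)=B$, and $f$ permutes the guards.

Suppose that $\mu(f(F))<\mu(F)$ for some $F\subseteq B$. Then for at least $t$
guards $y$ of $F$, the vertex $f(y)$ is not a guard of $f(F)$. Each such $f(y)$
lies in a pair of $\Delta$. These pairs are distinct, since no two guards are
adjacent in either graph. This contradicts $|\Delta|<t$. Thus
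$\mu(f(F))\ge\mu(F)$ for all $F$. The two sides have the same sum over all
$F\subseteq B$, so equality holds throughout.
\end{proof}

\medskip\noindent
Now let $H$ be a connected loopless multigraph with at least one edge. Assume
that each edge $e$ carries a mirror operation $\cO_e=(W_e,\varphi_e,R_e,K_e)$,
where the sets $W_e$ are pairwise disjoint. Let $q_e\ge1$ be the number of
two-element orbits of $\varphi_e$.

We define an auxiliary graph $Q$. Replace each vertex $v$ of $H$ by a cycle
$C_v$ of length $d_H(v)+2$. Replace each edge $e=uv$ by a path $P_e$ with $q_e$
edges and new inner vertices, running from $C_u$ to $C_v$. Choose the ends of
all these paths to be distinct. Then $Q$ is simple and has degrees $2$ and $3$
only. In particular a vertex $z$ of $Q$ is determined by the set $\delta(z)$ of
edges at $z$.

To each edge $a$ of $Q$ we assign a pair $\{a^0,a^1\}$. The $q_e$ edges of
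$P_e$ receive the $q_e$ two-element orbits of $\varphi_e$, in any order, and
each edge of a cycle $C_v$ receives two new elements. The cells of our frame
are these pairs and the one-element orbits of the involutions $\varphi_e$,
listed in any order, and $B$ is their union. The sets of weight $1$ are the
\emph{parity sets}
\begin{equation}\label{eq:parity}
\{a^{s(a)}:a\in\delta(z)\},\qquad z\in V(Q),\quad
s\colon\delta(z)\to\mathbb Z_2,\quad \sum_{a\in\delta(z)}s(a)=0 .
\end{equation}
(This is the gadget of \cite{CFI}.) A parity set contains no cell, so it differs
from the sets of weight $2$ and $3$. Thus the frame is well defined.

\begin{lemma}\label{lem:aut}
For every automorphism $\pi$ of this frame there is an even set
$Z\subseteq E(H)$ such that $\pi$ acts on $W_e$ as $\varphi_e$ if $e\in Z$, and
as the identity if $e\notin Z$. Every even set $Z$ arises in this way.
\end{lemma}
\begin{proof}
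For $Y\subseteq E(Q)$ let $\pi_Y$ exchange $a^0$ and $a^1$ for all $a\in Y$ and
fix everything else. Automorphisms preserve the cells, so each of them is some
$\pi_Y$. Every $\pi_Y$ preserves the sets of weight $2$ and $3$. In
(\ref{eq:parity}) it adds the indicator function of $Y\cap\delta(z)$ to $s$.
As $\delta(z)$ determines $z$, the resulting set is a parity set exactly when
$|Y\cap\delta(z)|$ is even. Therefore $\pi_Y$ is an automorphism if and only if
$Y$ is even in $Q$.

Let $Y$ be even. The inner vertices of $P_e$ have degree $2$, so $Y$ contains
all edges of $P_e$ or none. Let $Z$ consist of those $e$ for which it contains
all of them. Then $\pi_Y$ acts on the sets $W_e$ as stated. Summing the degrees
of $Y$ over $C_v$ shows that an even number of edges of $Y$ leave $C_v$. Hence
$Z$ is even.

Conversely, let $Z$ be even. The paths $P_e$ with $e\in Z$ have an even number
of ends on each cycle $C_v$. If this number is positive, then these ends cut
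$C_v$ into an even number of arcs, and we select every second arc. The selected
arcs and the paths $P_e$ with $e\in Z$ form an even set $Y$ which gives $Z$.
\end{proof}

For $J\subseteq E(H)$ we put
\[
L_J=\bigcup_{e\in E(H)}K_e\;\cup\;\bigcup_{e\notin J}R_e\;\cup\;
\bigcup_{e\in J}\varphi_e(R_e)
\qquad\text{and}\qquad G_J=G(L_J).
\]
The elements $a^0$ and $a^1$ lie in equally many parity sets and in the same
sets of weight $2$ and $3$. So they are adjacent to equally many guards. It
follows that all graphs $G_J$ have the same degree sequence, up to the order of
its terms.

\begin{lemma}\label{lem:key}
Let $J,J'\subseteq E(H)$.
\begin{enumerate}[\rm (i)]
\item For each edge $e$, one $\cO_e$-step turns $G_J$ into $G_{J\sd\{e\}}$.
\item If $T(J)=T(J')$, then $G_J\cong G_{J'}$.
\item If $|\Delta_f(G_J,G_{J'})|<t$, then there is a set $I\subseteq E(H)$ with
$T(I)=T(J\sd J')$ such that $\Delta_f(G_J,G_{J'})$ contains the disjoint sets
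$R_e\cup\varphi_e(R_e)$ for all $e\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) is immediate from the definition. If $\pi$ and $Z$ are related as
in Lemma \ref{lem:aut}, then $\pi(L_J)=L_{J\sd Z}$. For (ii), apply this to the
even set $Z=J\sd J'$ and use Lemma \ref{lem:frame}(i). In (iii), Lemma
\ref{lem:frame}(ii) shows that $\Delta_f(G_J,G_{J'})$ contains
$L_{J\sd Z}\sd L_{J'}$ for some even set $Z$. So $I=J\sd J'\sd Z$ is as
required.
\end{proof}

We can now compute the distances.

\begin{theorem}\label{th:identity}
Assume that every edge of $H$ carries a copy of the same mirror operation
$\cO$, and let $t=2hD$ with an integer $D\ge2$. For $J,J'\subseteq E(H)$ put
$\tau=\tau(T(J\sd J'))$. Then
\[
\min(\tau,D)\le\dist_\cO(G_J,G_{J'})\le\tau .
\]
In particular {\rm(\ref{eq:main})} holds for all $J$ and $J'$ when
$D\ge|E(H)|$.
\end{theorem}
\begin{proof}
For the upper bound take a set $I$ of size $\tau$ with $T(I)=T(J\sd J')$. By
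Lemma \ref{lem:key}(i), $\tau$ steps lead from $G_J$ to $G_{J\sd I}$. By Lemma
\ref{lem:key}(ii) this graph is isomorphic to $G_{J'}$.

For the lower bound assume that the distance is $k<D$. By (\ref{eq:hamming})
there is an $f$ with $|\Delta_f(G_J,G_{J'})|\le2hk<t$. The set $I$ given by
Lemma \ref{lem:key}(iii) satisfies $2h|I|\le2hk$. Hence $\tau\le|I|\le k$.

Finally, the sets $I$ with $T(I)=T(J\sd J')$ are exactly the sets
$J\sd J'\sd Z$ with $Z$ even. So $\tau$ is the right side of (\ref{eq:main}).
\end{proof}

\begin{theorem}\label{th:metric}
Let $\cO$ be a mirror operation, and let $\rho$ be an integer valued metric on
a finite set $V$. Then there are connected graphs $G_v$ $(v\in V)$ with a
common degree sequence such that
\[
\dist_\cO(G_u,G_v)=\rho(u,v)\qquad\text{for all }u,v\in V.
\]
Consequently every graph is an $\cO$-distance graph. In particular every graph
is a rotation distance graph, a jump distance graph and a swap distance graph.
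\end{theorem}
\begin{proof}
We may assume that $|V|\ge2$. Form $H$ by joining any two points $u,v\in V$ by
a path of length $\rho(u,v)$ with new inner vertices. By the triangle
inequality, the distance of $u$ and $v$ in $H$ is $\rho(u,v)$. Fix a root in
$H$, and let $J_v$ be the edge set of a path from the root to $v$. Then
$T(J_u\sd J_v)=\{u,v\}$ for $u\ne v$. Apply Theorem \ref{th:identity} with
$D=\max(2,\max\rho)$, and take $G_v=G_{J_v}$.

Given any graph, let adjacent vertices have distance $1$, and let distinct
non-adjacent vertices have distance $2$. This is a metric, and the second
statement follows.
\end{proof}

\section{Rotations and jumps}\label{sec:rot}

Lemma \ref{lem:key} allows different operations on different edges. We use this
to show that the rotation distance graph of a family puts no restriction on its
jump distance graph. We also keep track of the order.

\begin{theorem}\label{th:two}
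Let $H_1$ and $H_2$ be graphs on the same set $V$ of $n\ge1$ vertices, and let
$m=|E(H_1)|+|E(H_2)|$. Then there is a family $(G_v)_{v\in V}$ which is both a
rotation realization of $H_1$ and a jump realization of $H_2$. Its members are
connected, have maximum degree at most $37$, and have order at most
$104m+156n+56$.
\end{theorem}
\begin{proof}
Let $H$ be the multigraph on $V\cup\{o\}$, where $o$ is a new vertex, whose
edges are those of $H_1$, those of $H_2$, and $ov$ for all $v\in V$. (A common
edge of $H_1$ and $H_2$ gives two parallel edges.) The edges of $H_2$ carry the
jump, and all other edges carry the rotation. Take $t=4$ and $G_v=G_{\{ov\}}$.

Let $u,v\in V$ be distinct. If an edge $e$ of $H$ joins $u$ and $v$, then one
$\cO_e$-step turns $G_u$ into $G_{\{ou,e\}}$. By Lemma \ref{lem:key}(ii) this
graph is isomorphic to $G_v$.

Conversely, assume that $|\Delta_f(G_u,G_v)|\le2$. The set $I$ of Lemma
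\ref{lem:key}(iii) has $T(I)=\{u,v\}$, and each of its edges contributes two
pairs to $\Delta_f(G_u,G_v)$. So $I$ consists of a single edge $e$, this edge
joins $u$ and $v$, and
\[
\Delta_f(G_u,G_v)=R_e\cup\varphi_e(R_e).
\]
In particular $G_u\not\cong G_v$. If one rotation turns $G_u$ into a copy of
$G_v$, then $f$ can be chosen so that the left side consists of two
intersecting pairs. Then $e$ belongs to $H_1$. If one jump does so, then $f$
can be chosen so that the two pairs are disjoint. Then $e$ belongs to $H_2$.

It remains to count. The cycles $C_v$ have $2(m+n)+2(n+1)$ edges altogether,
and each $W_e$ consists of two cells. So there are $r=4m+6n+2$ cells. We have
$|V(Q)|\le|E(Q)|\le r$, and each vertex of $Q$ gives at most four parity sets.
The total weight is therefore at most $4r+2(r-1)+3=6r+1$, and the order is at
most $2r+4(6r+1)=104m+156n+56$.

An element of $B$ lies in at most four parity sets, and the other sets
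containing it have total weight at most $5$. As $L_J$ is a matching, its degree
is at most $4\cdot9+1=37$.
\end{proof}

\begin{remark}\label{rem:labeled}
It is essential that distances are taken up to isomorphism. Let $G\neq G'$ be
graphs on the same labeled vertex set which are not one rotation apart, but
are both one rotation away from a graph $G''$. If $|E(G)\setminus E(G')|=2$,
then $G''$ arises from $G$ by deleting one of these two edges and adding one of
the two edges of $E(G')\setminus E(G)$. Otherwise $G'=G-e+e'$ with disjoint $e$
and $e'$. Then $G''$ is $G-e+c$ or $G+e'-c$, where $c$ is one of the four pairs
meeting both $e$ and $e'$, and for each $c$ only one of the two forms is
possible. In both cases there are at most four choices for $G''$. So $K_{2,5}$
has no labeled realization.
\end{remark}

\section{The order of the realizations}\label{sec:order}

By Theorem \ref{th:two}, every graph on $n$ vertices has a rotation realization
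and a jump realization of order $O(n^2)$. In this section we show that this is
nearly optimal.

A graph of order $p$ is described by $\binom p2$ bits, so direct counting gives
only a linear lower bound. However, when $K=\emptyset$, most of these bits have
no influence on the distance graph. To separate the relevant ones we need two
facts on permutation groups. The first is Babai's theorem \cite{Ba}: \emph{for
$p\ge2$, a strictly increasing chain of subgroups of the symmetric group $S_p$
has at most $2p-3$ steps.} Hence every generating set of a subgroup of $S_p$
contains a generating set with at most $2p$ elements.

The second fact comes from the random subproduct method of \cite{BCFLS}. We
include its short proof. A \emph{subproduct} of $g_1,\dots,g_k$ is an element
$g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$ with all
$\varepsilon_i\in\{0,1\}$.

\begin{lemma}\label{lem:subproduct}
Let the group $\Gamma=\langle g_1,\dots,g_k\rangle$ act on a finite set
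$\Omega$, and let $s$ be a positive integer with $(3/4)^s|\Omega|<1$. Then some
$s$ subproducts of $g_1,\dots,g_k$ generate a subgroup with the same orbits on
$\Omega$ as $\Gamma$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a proper subgroup of $\Gamma$, and choose the exponents
$\varepsilon_i$ independently and uniformly. Let $j$ be the first index with
$g_j\notin\Lambda$, and fix all exponents except $\varepsilon_j$. The
subproduct is then $a g_j^{\varepsilon_j}b$ with $a\in\Lambda$. The elements
$ab$ and $ag_jb$ cannot both lie in $\Lambda$. So a random subproduct avoids
$\Lambda$ with probability at least $1/2$.

We choose the subproducts one by one. Call an orbit of the subgroup generated
so far \emph{unfinished} if it is not an orbit of $\Gamma$, and let $N$ be the
number of unfinished orbits. The setwise stabilizer of an unfinished orbit is a
proper subgroup of $\Gamma$. By averaging, some subproduct maps only
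$N_0\le N/2$ of the unfinished orbits onto themselves. After adding it to the
generators, each of the other $N-N_0$ orbits is merged with at least one more
of them. So at most $N_0+(N-N_0)/2\le3N/4$ unfinished orbits remain. After $s$
rounds there are none.
\end{proof}

As usual, ``almost every'' refers to a proportion of the $2^{\binom n2}$ graphs
on $[n]$ which tends to $1$.

\begin{theorem}\label{th:lower}
Let $\cO$ be a mirror operation with $K=\emptyset$, such as the rotation, the
jump or the swap. Then for almost every graph $H$ on $[n]$, all
$\cO$-realizations of $H$ have order greater than
\[
\frac{n^2}{2000\,h\log^2 n}.
\]
\end{theorem}
\begin{proof}
Almost every graph has diameter two. We fix $p$ and count the graphs $H$ on
$[n]$ of diameter two which have a realization of order $p$. Such a graph has
an edge, so $p\ge|W|\ge3$.

Let $\Omega$ be the set of pairs from $[p]$. We identify graphs on $[p]$ and
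sets of pairs with their indicator vectors in $\mathbb Z^\Omega$. The group
$S_p$ acts linearly on $\mathbb Z^\Omega$ and preserves the $\ell_1$-norm
$\|\cdot\|$. Let $M$ be the set of vectors $\iota(\varphi(R))-\iota(R)$, where
$\iota\colon W\to[p]$ is injective. These vectors have norm $2h$. Since
$K=\emptyset$, two graphs on $[p]$ differ by one step if and only if their
difference lies in $M$. Thus in a realization $G_1,\dots,G_n$ of $H$ on the
vertex set $[p]$, for $u\neq v$ we have
\begin{equation}\label{eq:edge}
uv\in E(H)\iff gG_u-G_v\in M\ \text{ for some }g\in S_p.
\end{equation}

\medskip\noindent
(i) \emph{We assign a code to $H$.} Fix a realization. Each $G_v$ is at distance
at most two from $G_1$. So we can label its vertices in such a way that
$x_v=G_v-G_1$ has norm at most $4h$. For each edge $uv$ of $H$ with $u<v$,
choose a permutation $g_{uv}$ as in (\ref{eq:edge}). Let $\Gamma$ be the group
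which these permutations generate.

For $g\in S_p$ put $\partial g=gG_1-G_1$. Then
$\partial(gg')=g(\partial g')+\partial g$, and so
\begin{equation}\label{eq:subadd}
\|\partial(gg')\|\le\|\partial g\|+\|\partial g'\|.
\end{equation}
Moreover
\[
\partial g_{uv}=(g_{uv}G_u-G_v)-g_{uv}x_u+x_v,
\]
which gives $\|\partial g_{uv}\|\le10h$.

By Babai's theorem, at most $2p$ of the elements $g_{uv}$ already generate
$\Gamma$. Put $s=\lceil5\log p\rceil$. As $(4/3)^5>4$ and $|\Omega|<p^2$, Lemma
\ref{lem:subproduct} gives subproducts $\gamma_1,\dots,\gamma_s$ of these
generators such that $\langle\gamma_1,\dots,\gamma_s\rangle$ and $\Gamma$ have
the same orbits on $\Omega$. By (\ref{eq:subadd}) we have
$\|\partial\gamma_i\|\le20hp$. The \emph{code} of $H$ is the list
\[
\gamma_1,\dots,\gamma_s;\qquad\partial\gamma_1,\dots,\partial\gamma_s;\qquad
x_1,\dots,x_n .
\]

\medskip\noindent
(ii) \emph{The code determines $H$.} Assume that $H$ and $H'$, with chosen
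realizations $(G_v)$ and $(G'_v)$, have the same code. Put $y=G_1-G'_1$. Then
$G_v-G'_v=y$ for every $v$. From $\gamma_iG_1-G_1=\gamma_iG'_1-G'_1$ we get
$\gamma_iy=y$ for every $i$. So $y$ is constant on the orbits of
$\langle\gamma_1,\dots,\gamma_s\rangle$ on $\Omega$. These are the orbits of
$\Gamma$, and therefore every element of $\Gamma$ fixes $y$. For each edge $uv$
of $H$ with $u<v$ we obtain
\[
g_{uv}G'_u-G'_v=(g_{uv}G_u-G_v)-(g_{uv}y-y)=g_{uv}G_u-G_v\in M .
\]
By (\ref{eq:edge}), $uv$ is an edge of $H'$. Exchanging the roles of the two
graphs gives $H=H'$.

\medskip\noindent
(iii) \emph{We count the codes.} The number of vectors in $\mathbb Z^\Omega$ of
norm at most $\ell$ is at most $(2|\Omega|+1)^\ell\le p^{2\ell}$. Hence the
number of codes is at most
\[
\bigl(p^p\cdot p^{40hp}\bigr)^s\cdot p^{8hn}\le p^{41hps+8hn}.
\]
Let $p\le n^2/(2000h\log^2n)$. Then $\log p\le2\log n$ and $s\le11\log n$. So
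the logarithm of the number of codes is at most
\[
902\,hp\log^2n+16hn\log n\le0.451\,n^2+16hn\log n .
\]
There are at most $n^2$ such values of $p$. Altogether they account for at most
$2^{0.451n^2+o(n^2)}$ graphs of diameter two, which is a vanishing proportion
of all graphs on $[n]$.
\end{proof}

We have not been able to close the gap between Theorems \ref{th:two} and
\ref{th:lower}. We expect that the upper bound has the right order of
magnitude.

\begin{conj}
There is a constant $c>0$ such that, for almost every graph on $n$ vertices,
every rotation realization has order at least $cn^2$.
\end{conj}

\medskip\noindent
We close with an example which shows that Theorem \ref{th:lower} needs the
assumption $K=\emptyset$. It is a version of the result of \cite{CGH} on
slides. Given a graph $H$ on $n$ vertices, let $B=V(H)\cup\{z\}$ with a new
element $z$. Take a frame on $B$ with one-element cells and no set of weight
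$1$, so that its only automorphism is the identity. Let $t=4$ and
$G_v=G(E(H)\cup\{zv\})$.

If $u\ne v$ and $|\Delta_f(G_u,G_v)|\le2$, then by Lemma \ref{lem:frame} the
map $f$ is the identity on $B$, and $\Delta_f(G_u,G_v)=\{zu,zv\}$. Replacing
$zu$ by $zv$ is a slide exactly when $uv\in E(H)$. So every graph on $n$
vertices has a slide realization of order $(n+1)+4(2n+3)=9n+13$.

\end{document}
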